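\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\d{\partial}
\def\F{\hat{\Lambda}}
\def\FF{\hat{\Lambda}^{\pm}}
\def\H{\mathscr{H}}
\def\SS{\mathscr{S}}
\def\LL{\mathcal{L}}
\def\RR{\mathcal{R}}
\def\DD{\mathscr{D}}
\def\NN{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Remark}{Remark}
\newenvironment{Proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\medskip}

\begin{document}
\begin{center}
{\Large\bf Fermionic limit of the elliptic\\[2pt] Calogero--Sutherland system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
All integrals of the elliptic Calogero--Sutherland model of $N$ fermions are lifted to commuting operators in a Fock space which do not depend on $N$. Their generating function is a normally ordered determinant of an explicit infinite Lax matrix. At zero nome it gives the Hamiltonians of Khoroshkin and Matushko. For real nome the operators are symmetric conserved charges of the quantum non-chiral intermediate long wave equation, whose integrability was conjectured by Berntson, Langmann and Lenells.
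\end{abstract}

\section{Introduction}

The passage to infinitely many particles is well understood for the trigonometric Calogero--Sutherland (CS) system. Nazarov and Sklyanin \cite{NS} and Sergeev and Veselov \cite{SV1,SV2} wrote all its bosonic Hamiltonians in terms of power sums. Khoroshkin and Matushko \cite{KM} treated antisymmetric wave functions. They constructed commuting operators $\H_k$ in $\F=\C[p_0,p_1,\ldots]$ which the maps
\begin{equation}\label{pi}
\pi_N(v)=\langle0|\Psi(x_N)\cdots\Psi(x_1)|v\rangle
\end{equation}
send to the integrals of $N$ fermions, $\Psi$ being a vertex operator. The spin case is considered in \cite{KM2}.

The method of \cite{KM} relies on power sums of Heckman--Dunkl operators, and elliptic Dunkl operators do not produce the integrals in this direct way \cite{BFV}. For the elliptic CS system a Fock space form of the quadratic Hamiltonian was found by Langmann \cite{L}. Berntson, Langmann and Lenells \cite{BLL} identified it with the Hamiltonian of the quantum non-chiral intermediate long wave (ncILW) equation, and conjectured that this model is integrable. Commuting free field operators are known for the elliptic Ruijsenaars \emph{difference} system \cite{Sa}. Related families come from quantum toroidal algebras \cite{FJM}, where the first Hamiltonians of the chiral ILW limit are computed. We have not found the higher Hamiltonians of the elliptic CS limit in the literature.

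In this paper we extend the theorem of \cite{KM} to the elliptic system, for every coupling $\beta$ and every nome $|q|<1$. We construct a series
$$
\SS(u)=1+\SS_1u^{-1}+\SS_2u^{-2}+\cdots
$$
of differential operators in the variables $p_n$, $n\in\Z$, by the explicit formulas (\ref{Lax}), (\ref{tau}), (\ref{sigma}) and (\ref{SS}). It has the following properties.
\begin{itemize}
\item The $\SS_k$ commute and are algebraically independent. The elliptic version of (\ref{pi}) sends them to a full set of integrals of $N$ fermions, for every $N$ (Proposition \ref{main}).
\item For $q=0$ their restrictions to $\F$ generate the algebra of \cite{KM}. One identity expresses all the $\H_k$ through $\SS(u)$ (Proposition \ref{trig}).
\item For generic parameters the family is complete: over formal series in $q$ it is diagonalizable with simple joint spectrum (Proposition \ref{complete}).
\item For $0<q<1$ and $\beta>-1$ the $\SS_k$ are symmetric operators on a common invariant dense domain in the Hilbert space of \cite{BLL}. The ncILW Hamiltonian is a polynomial in $\SS_1,\SS_2$, it is essentially self-adjoint, and its unitary group conserves every $\SS_k$ (Proposition \ref{ilw}).
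\end{itemize}
The last statement proves the conjecture of \cite{BLL} in the sense of infinitely many independent commuting conserved charges. We do not prove that the higher $\SS_k$ are essentially self-adjoint.

In place of Dunkl operators we use Hasegawa's generating function \cite{H}, recalled in Section 2. Its symbol is the characteristic polynomial of an $N\times N$ matrix. In Section 3 this matrix is realized as the restriction of an infinite matrix whose entries are linear in the power sums. The limit is taken in Section 4, and Section 5 contains the Hilbert space results.

\section{Elliptic CS model}

Fix $|q|<1$ and put $t=q^2$, $D_x=x\,\d/\d x$, $D_i=D_{x_i}$. Let
$$
\theta(z)=\prod_{m\ge0}(1-t^mz)(1-t^{m+1}/z),\qquad V(z)=-D_z^2\log\theta(z),
$$
so that $\theta(tz)=\theta(1/z)=-z^{-1}\theta(z)$. Write $V_{ij}=V(x_i/x_j)$. The elliptic CS Hamiltonian is
$\sum_iD_i^2-2\sum_{i<j}\beta(\beta-K_{ij})V_{ij}$, where $K_{ij}$ exchanges $x_i$ and $x_j$. On antisymmetric wave functions it becomes
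$$
H=\sum_iD_i^2-2g(g-1)\sum_{i<j}V_{ij},\qquad g=\beta+1 .
$$
The function
$$
\Delta(x)=\prod_{i<j}x_i\,\theta(x_j/x_i)
$$
is antisymmetric, and equals the Vandermonde determinant for $q=0$. We write wave functions as $\Delta^\beta\bar f$, where $\bar f=\Delta f$ and $f$ is symmetric. An operator $A$ acting on $f$ corresponds to the operator $\bar A=\Delta A\Delta^{-1}$ acting on $\bar f$.

Following \cite{H}, consider the elliptic Sekiguchi operator
$$
S^0_N(u)f(x)=\Delta(x)^{-1}\prod_{i=1}^N(u+D_{x_i}+gD_{y_i})\,\Delta(y)f(x)\Big|_{y=x}.
$$
Its coefficients commute. Indeed, by the theorem of Ruijsenaars \cite{R,H} the operators
$$
R_k=\sum_{|I|=k}\frac{\Delta(x^I)}{\Delta(x)}\exp\Big(\hbar\sum_{i\in I}D_i\Big),\qquad 0\le k\le N,
$$
commute, where $x^I$ is obtained by multiplying the $x_i$, $i\in I$, by $e^{g\hbar}$. It remains to note that
$\sum_k(-1)^{N-k}e^{\hbar ku}R_k=\hbar^NS^0_N(u)+O(\hbar^{N+1})$.

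It is convenient to average over shifts of $u$, as in the description of the classical spectral curve by D'Hoker and Phong (see \cite[Section 2]{GN}). By the triple product formula $\sum_{m\in\Z}q^{m^2}\neq0$. Put $w_m=q^{m^2}/\sum_{n\in\Z}q^{n^2}$ and
$$
S_N(u)=\sum_{m\in\Z}w_mS_N^0(u+gm)=\sum_{k\ge0}u^{N-k}S_k^{(N)} .
$$
Thus $S_k^{(N)}=0$ for $k>N$. The operators $S_1^{(N)},\dots,S_N^{(N)}$ commute, and their principal symbols are the elementary symmetric polynomials. With $\zeta_i=D_i\log\Delta$ we have $\sum_i\zeta_i=\binom N2$, $D_i\zeta_j=V_{ij}$ for $i\ne j$, and
\begin{equation}\label{S12}
\begin{aligned}
S_1^{(N)}&=\sum_i(D_i+g\zeta_i),\\
S_2^{(N)}&=\sum_{i<j}\big(D_iD_j+g\zeta_iD_j+g\zeta_jD_i+g^2\zeta_i\zeta_j+g^2V_{ij}\big)+g^2\binom N2\sum_mm^2w_m .
\end{aligned}
\end{equation}
Hence $(\bar S_1^{(N)})^2-2\bar S_2^{(N)}=\Delta^{-\beta}H\Delta^{\beta}+\mathrm{const}$. So the $\bar S^{(N)}_k$ are a full set of integrals of the fermionic system.

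\section{Lax matrix in power sums}

\textbf{1.} Let $p_n$ $(n\in\Z)$ and $\phi_m$ $(m\ne0)$ be commuting variables. Put
\begin{equation}\label{rho}
\rho^+_0=gp_0,\qquad \rho^+_m=\phi_m+\frac{g\,p_{-m}}{1-t^{-m}}\quad(m\neq0),\qquad \rho^-_m=\rho^+_m-gp_{-m},
\end{equation}
and
$$
\omega_k=\frac{q^{2k+1}}{1+q^{2k+1}},\qquad \varepsilon_k=\omega_{k-1}-\omega_k\qquad(k\in\Z).
$$
All these coefficients are holomorphic in $|q|<1$, and $\sum_k\varepsilon_k=1$. Define $\Z\times\Z$ matrices
\begin{equation}\label{Lax}
\LL_{jk}=gj\,\delta_{jk}+\rho^+_{j-k}\,\omega_k+\rho^-_{j-k}\,(1-\omega_k),\qquad \RR_{jk}=p_{k-j}\,\varepsilon_k ,
\end{equation}
and $\tilde\LL=\LL+g\RR$. Observe that
\begin{equation}\label{shift}
\tilde\LL_{jk}=\LL_{j-1,k-1}+g\delta_{jk}.
\end{equation}
The powers of $\LL$ have no trace. We define their regularized traces $c_0,c_1,\dots$ by the triangular system
\begin{equation}\label{tau}
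\sum_{s=0}^r\binom{r+1}{s}g^{r-s}c_s=\tau_r:=\sum_{a+b=r}\Tr\big(\tilde\LL^a\RR\LL^b\big),
\end{equation}
and the regularized determinant of $1+\LL/u$ by
\begin{equation}\label{sigma}
\sum_{k\ge0}\sigma_ku^{-k}=\exp\sum_{r\ge1}\frac{(-1)^{r-1}c_r}{r\,u^r}.
\end{equation}
For $q=0$ the matrix $\RR$ has rank one. The traces then reduce to matrix elements, as in \cite{NS}.
\medskip

\textbf{2.} We need a bound for the coefficients of these series. Write $x_\pm=\max(\pm x,0)$. Consider monomials
$$
M=p_{n_1}\cdots p_{n_a}\phi_{m_1}\cdots\phi_{m_b},\qquad n_i,m_i\ne0,\qquad \sum n_i=\sum m_i ,
$$
and put
$$
d(M)=\sum(n_i)_+-\sum(m_i)_+=\sum(n_i)_--\sum(m_i)_-,
$$
$$
|M|=\sum|n_i|+\sum|m_i|=2d(M)+2\sum|m_i| .
$$
A series $\sum C_MM$ in such monomials is called \emph{admissible} if:
\begin{itemize}
\item the degree $a+b$ is bounded;
\item the $C_M$ are polynomials of bounded degree in $g,p_0$, with coefficients holomorphic in $|q|<1$;
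\item for every $q_0<1$ there is $C$ such that, for $0<|q|\le q_0$, these coefficients are bounded by
\begin{equation}\label{adm}
C(1+|M|)^C|q|^{2d(M)_+-C}.
\end{equation}
\end{itemize}
Since $d$ is additive, admissible series form a ring. Suppose that only finitely many $\phi_m$ are nonzero. Then $|M|-2d(M)$ is bounded. So an admissible series has finitely many terms in each order of $q$, and converges absolutely when the $p_n$ are bounded. Here and below, a series of holomorphic functions which converges locally uniformly in $0<|q|<1$ does so in the whole disc, by the maximum principle.

\begin{Lemma}\label{est}
The series $\tau_r$, $c_r$ and $\sigma_k$ are admissible.
\end{Lemma}
\begin{Proof}
It suffices to consider $\tau_r$. We have $\LL_{jj}=gj+gp_0\omega_j$, and for $j\neq k$
$$
\LL_{jk}=\phi_{j-k}+g\gamma_{jk}\,p_{k-j},\qquad
\gamma_{jk}=\frac{1+q^{2j+1}}{(1+q^{2k+1})(t^{j-k}-1)} .
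$$
Put $j'=j+\frac12$, $k'=k+\frac12$ and
$$
\ell(j,k)=k'_--j'_-+(k-j)_+ .
$$
This is the length of the part of the step $j'\to k'$ which is traversed moving away from $0$. In particular,
$(|k'|-|j'|)_+\le\ell(j,k)\le\min(|k'|,|k-j|)$.
The quantity $|1+q^{2j+1}|$ lies between two positive constant multiples of $|t|^{-j'_-}$. Therefore
\begin{equation}\label{entries}
|\gamma_{jk}|\le C|t|^{\ell(j,k)},\qquad |\varepsilon_k|\le C|t|^{|k'|-1},
\end{equation}
the second bound being immediate from the definition of $\omega_k$.

Substitute $\tilde\LL=\LL+g\RR$. Then $\tau_r$ is a sum over closed paths in $\Z+\frac12$ with $r+1$ steps, at least one of which comes from $\RR$. A step of nonzero length carries either a variable $p_{k-j}$ or a variable $\phi_{j-k}$. Consider a path with monomial $M$, and let $\ell$ be the sum of $\ell(j,k)$ over its $p$-steps.

We claim that $\ell\ge d(M)$. The upward $p$-steps have total length $\sum(n_i)_+$. Their part in the positive half-line is counted in $\ell$. Since the path is closed, their part in the negative half-line is at most the total downward distance travelled in that half-line. This distance is covered by downward $p$-steps, where it is again counted in $\ell$, and by downward $\phi$-steps, whose total length is $\sum(m_i)_+$. This proves the claim.

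Fix $M$ and the endpoint $k'$ of one $\RR$-step. There are boundedly many such paths, and they stay within distance $|M|$ of $k'$. For this step $|k'|\ge\ell(j,k)+(|k'|-|M|)_+$. By (\ref{entries}) the weight of each path is at most
$$
C(1+|k|+|M|)^r\,|t|^{\,d(M)_++(|k'|-|M|)_+-r-1}.
$$
Summation over $k$ gives (\ref{adm}).
\end{Proof}

\textbf{3.} Let $x_1,\dots,x_N$ be distinct points of the unit circle. Specialize $p_n=x_1^n+\dots+x_N^n$, and let $\phi(y)=\sum\phi_my^m$ be a Laurent polynomial. The function
\begin{equation}\label{f}
f=\exp\sum_{m\neq0}\frac{\phi_mp_m}{m}
\end{equation}
satisfies $D_if=\phi(x_i)f$.

\begin{Prop}\label{symbol}
Under this specialization $S_k^{(N)}f=\sigma_kf$ for all $k$.
\end{Prop}
\begin{Proof}
By continuity we may assume $q\ne0$ and $g\neq0$.

\emph{The finite matrix.} Let $W$ be the $N$-dimensional space of holomorphic functions on $\C^\times$ with
$$
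F(ty)=(-1)^{N-1}q^{-1}x_1\cdots x_N\,y^{-N}F(y).
$$
The function
$$
\Omega(y_1,\dots,y_N)=\Delta(y)\sum_mw_m\Big(\frac{y_1\cdots y_N}{x_1\cdots x_N}\Big)^m
$$
is antisymmetric and belongs to $W$ in each variable. Moreover $\Omega(x)=\Delta(x)\ne0$. Hence $\Omega=\det(F_a(y_i))$ for a basis $F_a$ of $W$, and an element of $W$ is determined by its values at the $x_i$. Define $L\in\operatorname{End}W$ by
$$
(LF)(x_i)=(gD_yF+\phi F)(x_i),\qquad i=1,\dots,N .
$$
This is a form of Krichever's Lax matrix \cite{Kr}. Each $D_{x_i}$ occurs only once in $S_N(u)$, so
\begin{equation}\label{det}
\frac{S_N(u)f}{f}=\frac{1}{\Omega(x)}\prod_i\big(u+\phi(y_i)+gD_{y_i}\big)\Omega(y)\Big|_{y=x}=\det(u+L).
\end{equation}
By (\ref{sigma}) it remains to prove that $c_r=\tr L^r$.

\emph{The embedding.} Put $E(y)=\prod_iy\,\theta(x_i/y)$. Consider the outer annulus $1<|y|<|t|^{-1}$ and the inner annulus $|t|<|y|<1$. Expanding $\log\theta$, we find that the meromorphic function
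\begin{equation}\label{rhoy}
\rho(y)=\phi(y)+gD_y\log E(y)
\end{equation}
equals $\sum\rho_m^+y^m$ in the outer annulus and $\sum\rho_m^-y^m$ in the inner one.

For $G$ holomorphic on $\C^\times$, let $[G]_j$ be the $j$-th Laurent coefficient of $G/E$ in the outer annulus minus that in the inner annulus. By the residue theorem
\begin{equation}\label{jump}
[G]_j=\sum_i\frac{G(x_i)}{x_iE'(x_i)}\,x_i^{-j}.
\end{equation}
Let $F\in W$. Then $\psi=F/E$ satisfies $\psi(ty)=-q^{-1}\psi(y)$, so its outer and inner coefficients are related by $\psi_j^-=-q^{-2j-1}\psi_j^+$. Hence
$$
\psi_j^+=\omega_j[F]_j,\qquad \psi_j^-=(\omega_j-1)[F]_j .
$$
Put $G=gD_yF+\phi F$. Then $[LF]=[G]$ by (\ref{jump}), while $G/E=(gD_y+\rho)\psi$. Consequently
$$
[LF]_j=gj[F]_j+\sum_k\big(\rho^+_{j-k}\psi_k^+-\rho^-_{j-k}\psi^-_k\big)=\sum_k\LL_{jk}[F]_k .
$$
Use the numbers $F(x_i)/(x_iE'(x_i))$ as coordinates on $W$. The last relation then reads
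$$
\LL X=XL,\qquad X_{ji}=x_i^{-j}.
$$

\emph{The traces.} We have $\RR=XY$ with $Y_{ik}=x_i^k\varepsilon_k$. Thus $\tilde\LL X=X\tilde L$, where $\tilde L=L+gYX$. On the other hand, (\ref{shift}) and the injectivity of $X$ give
$$
\tilde L=\mathbf xL\mathbf x^{-1}+g,\qquad \mathbf x=\operatorname{diag}(x_i).
$$
By (\ref{entries}), the matrices of absolute values of $\LL$ and $\tilde\LL$ preserve sequences of polynomial growth, and the rows of $Y$ decay exponentially. So all the following sums converge absolutely:
$$
\Tr(\tilde\LL^aXY\LL^b)=\tr(Y\LL^b\tilde\LL^aX)=\tr(\tilde L^a\,YX\,L^b).
$$
Summing over $a+b=r$ we get
$$
g\tau_r=\tr\tilde L^{r+1}-\tr L^{r+1}=\tr(L+g)^{r+1}-\tr L^{r+1}.
$$
Comparison with (\ref{tau}) gives $c_r=\tr L^r$.
\end{Proof}

\section{The limit}

\textbf{1.} The elliptic potential involves negative powers of the variables. We therefore replace $\F$ by the ring $\FF=\C[p_n:n\in\Z]$ of \cite{SV2}. Put $\d_n=\d/\d p_n$ and
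$$
\Psi(z)=z^{p_0}\exp\Big(-\sum_{n\ne0}\frac{p_nz^{-n}}{n(1-t^n)}\Big)\exp\Big(\sum_{n\in\Z}z^n\d_n\Big).
$$
For $q=0$ its restriction to $\F$ is the vertex operator of \cite{KM}. Define $\pi_N$ by (\ref{pi}), where $\langle0|$ sets all $p_n$ to zero. The contraction of $\Psi(x_j)\Psi(x_i)$ is $x_i\theta(x_j/x_i)$, so
$$
\pi_N(v)=\Delta(x)\,v\big|_{p_n=x_1^n+\dots+x_N^n}.
$$
We extend $\pi_N$ to $\FF[[q]]$ and use the following fact, cf.\ \cite[Section 2]{SV2}.

\begin{Lemma}\label{inj}
If $v\in\FF[[q]]$ and $\pi_N(v)=0$ for all large $N$, then $v=0$.
\end{Lemma}
\begin{Proof}
The lowest coefficient of $v$ is a polynomial in $p_{-m},\dots,p_m$ for some $m$. For $N\ge2m$ the power sums $p_{\pm1},\dots,p_{\pm m}$ are algebraically independent. So this polynomial vanishes at $p_0=N$ for all large $N$, and hence identically.
\end{Proof}

\textbf{2.} For an admissible series $\sigma$, let $\no{\sigma}$ be the operator obtained by replacing $\phi_m$ with $m\d_m$ and putting all derivatives to the right. Define
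\begin{equation}\label{SS}
\SS_k=\no{\sigma_k},\qquad \SS(u)=\sum_{k\ge0}\SS_ku^{-k}.
\end{equation}
By Lemma \ref{est} these operators act in $\FF[[q]]$, and their matrix elements between monomials are holomorphic in $|q|<1$.

The matrix elements of $\SS_k\SS_l$ are holomorphic too. Indeed, for a fixed initial monomial, there are polynomially many intermediate monomials with a given value of $d$, and by (\ref{adm}) each contributes at most $C(1+|d|)^C|q|^{2d-C}$.

\begin{Prop}\label{main}
Let $\beta\in\C$ be arbitrary.
\begin{enumerate}
\item[(i)] For all $N$ and $k$ we have $\pi_N\SS_k=\bar S_k^{(N)}\pi_N$. This holds in $\FF[[q]]$, where it determines $\SS_k$ uniquely. On polynomials it also holds for every $|q|<1$, as an identity of convergent series on $|x_i|=1$.
\item[(ii)] $[\SS_k,\SS_l]=0$, both in $\FF[[q]]$ and, in the sense of matrix elements, for every $|q|<1$.
\item[(iii)] The operators $\SS_1,\SS_2,\dots$ are algebraically independent for every value of $p_0$.
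\end{enumerate}
\end{Prop}
\begin{Proof}
(i) Regard (\ref{f}) as a generating function for the monomials in the $p_m$. Then $\SS_kf=\sigma_kf$. Apply Proposition \ref{symbol} and compare Taylor coefficients in the $\phi_m$. This gives the convergent identity, and expansion in $q$ gives the formal one. Uniqueness follows from Lemma \ref{inj}.

(ii) By (i), $\pi_N[\SS_k,\SS_l]=[\bar S_k^{(N)},\bar S_l^{(N)}]\pi_N=0$ for all $N$. Lemma \ref{inj} gives the formal statement, and holomorphy gives the other.

(iii) The series $\tau_r$ has degree at most $r$ in the $\phi_m$. The coefficient of $\phi_1^r$ in it is $(r+1)p_r\sum_k\varepsilon_k=(r+1)p_r$. Hence $\sigma_k$ has degree $k$ in $\phi_1$, and its leading coefficient is the elementary symmetric function $e_k(p_1,\dots,p_k)$. For the derivation $\delta=[\,\cdot\,,p_1]$ this means
$$
\delta^k\SS_k=k!\,e_k,\qquad\delta^{k+1}\SS_k=0 .
$$
Give $\SS_k$ weight $k$. Let $P$ be a nonzero polynomial with top component $P_w$ of weight $w$. By the Leibniz rule,
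$\delta^wP(\SS_1,\SS_2,\dots)=w!\,P_w(e_1,e_2,\dots)\ne0$.
\end{Proof}

\textbf{3.} We compute the first two Hamiltonians. Put $\H=\SS_1^2-2\SS_2$.

\begin{Prop}\label{second}
We have $\SS_1=\sum_mmp_m\d_m+g\binom{p_0}2$. For $g\ne0$,
$$
\H=\frac1{3g}\sum_{a+b+c=0}\no{\rho^+_a\rho^+_b\rho^+_c-\rho^-_a\rho^-_b\rho^-_c}+(1-g)\sum_mm^2p_m\d_m-g\SS_1+\kappa(p_0),
$$
where $\kappa$ is a polynomial with coefficients depending on $g$ and $q$.
\end{Prop}
\begin{Proof}
The cubic series is admissible by (\ref{rho}). So by Lemma \ref{inj} it is enough to compute the symbols under the specialization of Proposition \ref{symbol}. Put $\xi_i=\phi(x_i)+g\zeta_i$. From (\ref{S12}),
$$
c_1=\sum_i\xi_i,\qquad c_2=\sum_i\xi_i^2-2g^2\sum_{i<j}V_{ij}+\kappa_1(N),
$$
where the $\kappa_i$ denote polynomials. The first formula gives $\SS_1$.

Near $y=x_i$ put $y=x_ie^s$. The function (\ref{rhoy}) has the expansion
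$$
\rho=\frac gs+\Big(\xi_i+\frac g2\Big)+s\Big((D_y\phi)(x_i)-g\sum_{j\ne i}V_{ij}+\mathrm{const}\Big)+O(s^2).
$$
The cubic series is the sum of the residues of $\rho^3dy/y$ at the points $x_i$. Therefore
$$
\frac1{3g}\sum_{a+b+c=0}(\rho^+_a\rho^+_b\rho^+_c-\rho^-_a\rho^-_b\rho^-_c)=c_2+gc_1+g\sum_mmp_m\phi_m+\kappa_2(N).
$$
Finally, $2\sigma_2=c_1^2-c_2$ and $\SS_1^2=\no{c_1^2}+\sum m^2p_m\d_m$. Hence $\H=\no{c_2}+\sum m^2p_m\d_m$, and the formula follows.
\end{Proof}

\textbf{4.} Let $q=0$. The operators $\H_k$ of \cite{KM} act in $\F$ and satisfy $\pi_N\H_k=\bar H_k^{(N)}\pi_N$. Here $\bar H_k^{(N)}$ is the restriction to antisymmetric polynomials of $\sum_i\mathcal D_i^k$, where
$$
\mathcal D_i=D_i+\beta\sum_{j\ne i}\frac{x_i}{x_i-x_j}(1-K_{ij}).
$$

\begin{Prop}\label{trig}
For $q=0$ the operators $\SS_k$ preserve $\F$, and on $\F$
\begin{equation}\label{KMrel}
\Big(1-\frac\beta u\Big)^{p_0}\SS(u-\beta)=\Big(1+\beta\sum_{k\ge0}\frac{\H_k}{(-u)^{k+1}}\Big)\SS(u).
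\end{equation}
The families $\{\SS_k\}$ and $\{\H_k\}$ generate the same algebra over $\C[p_0]$.
\end{Prop}
\begin{Proof}
We first prove the finite relation
\begin{equation}\label{fin}
\bar S_N(u-\beta)=\Big(1+\beta\sum_{k\ge0}\bar H^{(N)}_k(-u)^{-k-1}\Big)\bar S_N(u).
\end{equation}
It is polynomial in $\beta$, so let $\beta>0$. For a partition $\lambda$ put
$$
a_\lambda=\det(x_i^{\lambda_r+N-r}),\qquad \eta_r=\lambda_r+g(N-r).
$$
The Sekiguchi operator $\bar S_N(u)$ is triangular in the basis $a_\lambda$ for the dominance order, with diagonal entries $\prod_r(u+\eta_r)$; see \cite[VI.3, Example 3]{Mac}.

Write $a_\lambda=\sum_rv_r$, where $v_r$ consists of the terms containing $x_1^{\lambda_r+N-r}$. Modulo monomials which are lower in the dominance order, $\frac{x_1}{x_1-x_j}(1-K_{1j})$ acts on $x_1^ax_j^b$ as $1$ if $a>b$, and as $-K_{1j}$ if $a<b$. Hence
$$
\mathcal D_1v_r\equiv\eta_rv_r+\beta\sum_{s<r}v_s .
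$$
Let $A$ be the matrix of this action, and let $\mathbf 1$ be the column of ones. The antisymmetrization $1-\sum_{j>1}K_{1j}$ sends each $v_r$ to $a_\lambda$. So $\bar H_k^{(N)}$ is triangular, with diagonal entries $\mathbf 1^TA^k\mathbf 1$. The matrix $A-\beta\mathbf 1\mathbf 1^T$ is triangular with diagonal $\eta_r-\beta$. As in the classical Perelomov--Popov formula, we get
$$
1-\beta\,\mathbf 1^T(u+A)^{-1}\mathbf 1=\frac{\det(u+A-\beta\mathbf 1\mathbf 1^T)}{\det(u+A)}=\prod_r\frac{u+\eta_r-\beta}{u+\eta_r}.
$$
Both families commute with $\Delta^{-\beta}H\Delta^\beta$, whose diagonal entry $\sum\eta_r^2$ is strictly monotone in the dominance order. Thus both are diagonal in the triangular eigenbasis of this operator, and (\ref{fin}) follows.

Now take the coefficient of $u^{-k-1}$ in (\ref{KMrel}) and cancel a factor $\beta$. Since $\H_0=p_0$, the result has the form
$$
k\SS_k=(-1)^{k+1}\H_k+\text{a polynomial in }\beta,\ p_0,\ \SS_l,\ \H_l\quad(l<k).
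$$
This recursion defines operators in $\F$. By (\ref{fin}) they have the intertwining property of Proposition \ref{main}(i), for all $\beta$ by continuity. By Lemma \ref{inj} they are the restrictions of the $\SS_k$. The recursion can also be solved for $\H_k$.
\end{Proof}

For example, $k=1$ gives $\H_1=\sum_{n>0}np_n\d_n+(1+2\beta)\binom{p_0}2$, in agreement with \cite{KM}.
\medskip

\textbf{5.} Regard $g$ and $p_0$ as indeterminates, and put $\mathbb K=\C(g,p_0)$ and $\Lambda^\pm_{\mathbb K}=\mathbb K[p_n:n\ne0]$. We use the Jack--Laurent symmetric functions $P_{\lambda,\mu}$ of \cite[Theorem 4.1 and the remark after it]{SV2}. They form a basis of $\Lambda^\pm_{\mathbb K}$ indexed by pairs of partitions. For large $N$ they specialize to the Laurent Jack polynomials of signature $(\lambda_1,\lambda_2,\dots,0,\dots,-\mu_2,-\mu_1)$.

\begin{Prop}\label{complete}
The space $\Lambda^\pm_{\mathbb K}[[q]]$ has a topological basis of joint eigenvectors $P_{\lambda,\mu}+O(q)$ of the $\SS_k$, with pairwise distinct joint eigenvalues. Every $\mathbb K[[q]]$-linear operator commuting with all the $\SS_k$ is diagonal in this basis.
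\end{Prop}
\begin{Proof}
Let $\SS_k^0$ be the constant term of $\SS_k$ in $q$. By Proposition \ref{main}(i) and Lemma \ref{inj}, $P_{\lambda,\mu}$ is an eigenvector of $\SS^0(u)$. The ratio of its eigenvalue to that of the vacuum is
$$
\prod_i\frac{u+\lambda_i+g(p_0-i)}{u+g(p_0-i)}\ \prod_i\frac{u-\mu_i+g(i-1)}{u+g(i-1)} .
$$
This function determines $(\lambda,\mu)$. The eigenvalues of $\SS_1^0$ and $\SS^0_2$ alone determine $|\lambda|$ and $|\mu|$: the first gives $|\lambda|-|\mu|$, and the dependence of the second on $p_0$ then gives $|\lambda|$.

Suppose that, after a conjugation, all the $\SS_k$ are diagonal modulo $q^a$, $a\ge1$. Let $B_k$ be the off-diagonal part of the coefficient of $q^a$. Commutativity gives $[\SS^0_k,B_l]=[\SS_l^0,B_k]$. Since the joint spectrum of the $\SS_k^0$ is simple, there is an off-diagonal matrix $Z$ with $B_k=[\SS_k^0,Z]$ for all $k$.

The columns of $Z$ are finite. Indeed, those of $B_1$ and $B_2$ are finite, and only finitely many pairs have given $|\lambda|$ and $|\mu|$. Conjugation by $1+q^aZ$ makes all the $\SS_k$ diagonal modulo $q^{a+1}$. The product of these conjugations converges $q$-adically. The last assertion follows from the simplicity of the spectrum.
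\end{Proof}

\section{Realization in the Fock space}

\textbf{1.} Let $0<q<1$ and $g=\nu^2$ with $\nu>0$, and give $p_0$ a real value. Define $\vartheta_n>0$ by $\tanh\vartheta_n=q^n$. For $n>0$ put
$$
a_{+,-n}=\nu\cosh\vartheta_n\,p_n,\qquad a_{+,n}=\frac{n\,\d_n}{\nu\cosh\vartheta_n},
$$
$$
a_{-,-n}=\nu\sinh\vartheta_n\,p_{-n},\qquad a_{-,n}=\frac{n\,\d_{-n}}{\nu\sinh\vartheta_n}.
$$
Then $[a_{\alpha,m},a_{\alpha',n}]=m\,\delta_{\alpha\alpha'}\delta_{m,-n}$. Complete the polynomials to a Hilbert space $\mathcal F$ in which $a_{\alpha,n}^\dagger=a_{\alpha,-n}$. We call the eigenvalues of
$$
\NN=\sum_{\alpha=\pm}\sum_{n>0}a_{\alpha,-n}a_{\alpha,n}
$$
levels. Let $\DD=\bigcap_a\operatorname{Dom}\NN^a$, with its Fr\'echet topology.

As in \cite{L,BLL}, introduce the Bogoliubov transformed modes
$$
b_{\alpha,m}=\cosh\vartheta_{|m|}\,a_{\alpha,m}-\sinh\vartheta_{|m|}\,a_{-\alpha,-m},\qquad m\ne0 .
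$$
Substitution in (\ref{rho}) gives
\begin{equation}\label{rb}
\rho^+_m=\nu\,b_{+,m},\qquad\rho^-_m=-\nu\,q^{-m}b_{-,-m},\qquad m\neq0 .
\end{equation}

The Hilbert space of \cite{BLL} is a direct sum of copies of $\mathcal F$, labelled by real charges $b_{\pm,0}=Q_\pm$. On a circle of length $2\pi$ the fields are $\varrho_\alpha(x)=\sum_mb_{\alpha,m}e^{i\alpha mx}$, and the quantum ncILW Hamiltonian \cite[Section 2.2]{BLL} is
$$
\mathcal H_{3,\nu}=\frac1{4\pi}\int_{-\pi}^{\pi}\sum_{\alpha=\pm}\no{\frac\nu3\varrho_\alpha^3+\frac{\nu^2-1}2\big(\varrho_\alpha T\d_x\varrho_\alpha+\varrho_{-\alpha}\tilde T\d_x\varrho_\alpha\big)}\,dx .
$$
The normal ordering refers to the $a_{\alpha,m}$, so it coincides with ours. The operators $T\d_x$ and $\tilde T\d_x$ multiply $e^{imx}$ by $-|m|\cosh2\vartheta_{|m|}$ and $-|m|\sinh2\vartheta_{|m|}$ respectively. In modes this becomes
\begin{equation}\label{H3}
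2\mathcal H_{3,\nu}=\frac\nu3\sum_{\alpha}\sum_{k+l+m=0}\no{b_{\alpha,k}b_{\alpha,l}b_{\alpha,m}}+(1-g)\sum_\alpha\sum_{n>0}n\,a_{\alpha,-n}a_{\alpha,n}.
\end{equation}

\textbf{2.} The following lemma is a version of the commutator theorem of Nelson and Faris--Lavine.

\begin{Lemma}\label{flow}
Let $B:\DD\to\DD$ be continuous and symmetric. Suppose that for $d\ne0$ its block from level $l$ to level $l+d$ has norm at most $C(1+l)\varkappa^{|d|}$, where $\varkappa<1$. Then $B$ is essentially self-adjoint, and $e^{isB}$ acts continuously in $\DD$. It commutes with every continuous operator in $\DD$ which commutes with $B$.
\end{Lemma}
\begin{Proof}
Put $\Lambda=(1+\NN)^a$ for an integer $a>0$. The blocks of $[\Lambda,B]\Lambda^{-1}$ have norm at most $C_a(1+|d|)^a\varkappa^{|d|}$, so this operator is bounded. The same bound holds for the compression $B_m$ of $B$ to the levels $\le m$. By Gronwall's inequality,
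$$
\|\Lambda e^{isB_m}v\|\le e^{C'_a|s|}\|\Lambda v\|
$$
uniformly in $m$. Since $\NN$ has compact resolvent, the Arzel\`a--Ascoli theorem shows that for $v\in\DD$ a subsequence of $e^{isB_m}v$ converges in $\DD$ to a solution of $\dot v=iBv$. The solution obeys the same bounds.

Solutions in $\DD$ preserve the norm, so they are unique. They define a unitary group leaving $\DD$ invariant, and $B$ is essentially self-adjoint by \cite[Theorem VIII.10]{RS}. A continuous operator commuting with $B$ maps solutions to solutions, which proves the last claim.
\end{Proof}

\begin{Prop}\label{ilw}
Let $0<q<1$, $\nu>0$ and $Q_\pm\in\mathbb R$. Put $g=\nu^2$ and $p_0=(Q_++Q_-)/\nu$.
\begin{enumerate}
\item[(i)] The $\SS_k$ act continuously in $\DD$. They are symmetric, commute, and are algebraically independent.
\item[(ii)] $2\mathcal H_{3,\nu}=\SS_1^2-2\SS_2+(g-2\nu Q_-)\SS_1+\mathrm{const}$.
\item[(iii)] $\mathcal H_{3,\nu}$ is essentially self-adjoint on $\DD$. The group $e^{is\mathcal H_{3,\nu}}$ preserves $\DD$ and commutes there with every $\SS_k$.
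\end{enumerate}
\end{Prop}
\begin{Proof}
(i) Let $M$ be a monomial with $d(M)=d$. The operator $\no{M}$ is a monomial in the $a_{\alpha,m}$ multiplied by a factor $O(q^{-d})$, and it changes the level by $2d$. By (\ref{adm}), its total coefficient in $\SS_k$ is at most
$$
C(1+|M|)^Cq^{2d_+-d}=C(1+|M|)^Cq^{|d|}.
$$
If $\no{M}$ does not vanish on level $l$, then $|M|\le2l+2|d|$. The number of such monomials, and their norms on level $l$, are bounded by a polynomial in $l+|d|$. So the block of $\SS_k$ from level $l$ to level $l+2d$ has norm at most $C(1+l+|d|)^Cq^{|d|}$. This proves continuity in $\DD$. Commutativity follows from Proposition \ref{main}(ii) by density. The proof of Proposition \ref{main}(iii) applies without change.

To prove symmetry, view the $a_{\alpha,m}$ as commuting symbols with the antilinear involution $a_{\alpha,m}\leftrightarrow a_{\alpha,-m}$. Normal ordering turns this involution into the adjoint. By (\ref{rb}) and the relation $\omega_k/(1-\omega_k)=q^{2k+1}$, for $j\ne k$ we have
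$$
\sqrt{\omega_j/\omega_k}\;\LL_{jk}=\nu\sqrt{\omega_j\omega_k}\;b_{+,j-k}-\nu\sqrt{(1-\omega_j)(1-\omega_k)}\;b_{-,k-j}.
$$
The entries $\LL_{jj}$ are real. Thus $\LL$ is diagonally conjugate to a Hermitian matrix, and by (\ref{shift}) so is $\tilde\LL$. Hence
$$
g\tau_r=\sum_j\big(\tilde\LL^{r+1}-\LL^{r+1}\big)_{jj}
$$
is fixed by the involution. The same is then true of $c_r$ and $\sigma_k$.

(ii) We have $\sum_mm^2p_m\d_m=\sum_\alpha\sum_{n>0}n\,a_{\alpha,-n}a_{\alpha,n}$. By Proposition \ref{second} and (\ref{rb}), the operator $\H+g\SS_1$ is therefore, up to a constant, the right side of (\ref{H3}) with charges $(Q_++Q_-,0)$. Passing to the charges $(Q_+,Q_-)$ adds a constant and the term
$$
\nu Q_-\sum_{m\ne0}\no{b_{-,m}b_{-,-m}-b_{+,m}b_{+,-m}}=-2\nu Q_-\sum_mmp_m\d_m .
$$
This gives (ii).

(iii) On level $l$, the operators $a_{+,n}a_{-,n}$ and $a_{+,-n}a_{-,-n}$ have norm at most $l+n$. So Lemma \ref{flow} applies to $-iG$, where
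$$
G=\sum_{n>0}\frac{\vartheta_n}n\,(a_{+,-n}a_{-,-n}-a_{+,n}a_{-,n}).
$$
The unitary operator $U=e^G$ is an automorphism of $\DD$, and $Ua_{\alpha,m}U^{-1}=b_{\alpha,m}$.

Rewrite (\ref{H3}) in normal order with respect to the $b_{\alpha,m}$. The contractions decay exponentially. In the cubic term a contraction leaves only a zero mode. So the reordering adds only a finite constant, and
$$
2U^{-1}\mathcal H_{3,\nu}U=B_0+(1-g)\sum_{n>0}n\sinh2\vartheta_n\,(a_{+,n}a_{-,n}+a_{+,-n}a_{-,-n}),
$$
where $B_0$ preserves the levels. This operator satisfies the hypotheses of Lemma \ref{flow}. By (i) and (ii) it commutes with the continuous operators $U^{-1}\SS_kU$, and (iii) follows.
\end{Proof}

\textbf{3. Comments.} Two analytic questions remain open. We do not know whether the $\SS_k$ with $k\ge3$ are essentially self-adjoint on $\DD$ and commute in the spectral sense. Our estimate of their off-diagonal blocks grows polynomially in the level, while Lemma \ref{flow} needs linear growth. We also make no claim that the eigenvectors of Proposition \ref{complete} converge for $q\neq0$.

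\end{document}
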